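# A chain-rule proof that the cut-set bound is loose for the Gaussian relay channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Özgür used Gaussian concentration to improve the cut-set bound for the Gaussian primitive relay channel. We give a short, self-contained proof of their theorem for all channel parameters. We rotate the relay's noise into the destination's noise in finitely many steps, and bound each step by the chain rule and the fact that conditioning reduces entropy. No concentration, hypercontractive, transportation or entropy power inequality is used.

## 1. The theorem and its history

Information is measured in nats unless stated otherwise, and $\mathsf C(s)=\frac12\ln(1+s)$.

A uniform message, taking at least $e^{nR}$ values, is encoded as $X\in\mathbb R^n$ with $\|X\|^2\le nP$. The relay and the destination receive, respectively,

$$Z=X+W_1,\qquad Y=X+W_2 .$$

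Here $X,W_1,W_2$ are independent and $W_i\sim\mathcal N(0,N_i\,\mathrm{Id})$ with $N_i>0$. The relay sends an index $J=f(Z)$ taking at most $e^{nR_0}$ values, and the destination decodes from $(Y,J)$. The rate $R$ is *achievable* if there are such codes with error probability tending to $0$ as $n\to\infty$.

**Theorem.** *Let $N=\min(N_1,N_2)$. If $R$ is achievable, then there is $a\in[0,R_0]$ such that*

$$R\le \mathsf C(P/N_1+P/N_2),\tag{1}$$

$$R\le \mathsf C(P/N_2)+R_0-a,\tag{2}$$

$$R\le \mathsf C(P/N)+\sqrt{2a}.\tag{3}$$

The main theorem of Wu and Özgür [1, Theorem 3.1] is this statement with the larger quantity $a+\sqrt{2a}$ in place of $\sqrt{2a}$. (With $a$ and the rates in bits, their quantity reads $a+\sqrt{2a\ln2}\,\log_2e$.) So the theorem above contains theirs.

The cut-set bound of Cover and El Gamal [2] consists of (1) and (2) with $a=0$. Inequality (3) forces $a>0$ whenever $R>\mathsf C(P/N)$.

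### Previous proofs

- The original proof [1] passes to many independent copies of the code, constructs several typical sets, and applies Gaussian concentration.
- The simplest earlier proof I know is due to Liu and Özgür [3]. For $N_1=N_2$ they obtain the form (3), as well as sharper bounds. Their argument is short, but it rests on Borell's reverse hypercontractivity theorem for the Ornstein–Uhlenbeck semigroup [4].
- A stronger capacity bound was proved by Wu, Barnes and Özgür [5] using rearrangement on the sphere. Bai, Wu and Özgür [6] reproved it from a strengthening of Talagrand's transportation inequality.
- El Gamal, Gohari and Nair [7] recovered that stronger bound by single-letterizing with an auxiliary random variable and then solving the resulting Gaussian extremal problem. Gündüz, Liu and Liu [8] recently extended this method to diamond channels.

### What is new

The contribution is the proof. Each argument above needs a substantial geometric, functional or extremal theorem about Gaussian measure. The proof below uses only the textbook facts [9] behind the cut-set bound itself:

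- the chain rule, data processing and Fano's inequality;
- conditioning reduces entropy;
- the formula for the entropy of a Gaussian vector, and its maximality under a power constraint.

It works directly at blocklength $n$, and it treats all pairs $(N_1,N_2)$ at once. To my knowledge it is the first proof of the theorem from these facts alone. I do not claim to recover the stronger bound of [5–7].

Three ingredients are borrowed. The parameter $a$ and the derivation of (2) come from [1]. The path $G\cos t+G'\sin t$ between two independent Gaussian vectors is familiar from the Maurey–Pisier argument [10]. Inserting fictitious receivers into a converse is in the spirit of Gohari and Nair [11]. No result from these papers is used.

## 2. The proof

**Lemma.** *Let $X,G,G'$ be independent random vectors in $\mathbb R^n$, with $\mathbb E\|X\|^2<\infty$ and $G,G'\sim\mathcal N(0,N\,\mathrm{Id})$. Let $J$ take finitely many values and be conditionally independent of $(X,G,G')$ given $X+G$. Put $a=H(J|X)/n$. Then*

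$$I(X;X+G',J)\le I(X;X+G)+n\sqrt{2a}.$$

*Proof.* Fix an integer $k\ge1$, let $\theta=\pi/(2k)$, and define

$$U_j=X+G\cos j\theta+G'\sin j\theta,\qquad j=0,\dots,k.$$

Thus $U_0=X+G$ and $U_k=X+G'$. For consecutive terms $U=U_{j-1}$ and $V=U_j$,

$$
\begin{aligned}
I(X;V,J)-I(X;U,J)&\le I(X;V\mid U,J)\\
&=h(V\mid U,J)-h(V\mid X,U,J)\\
&\le h(V-U)-h(V\mid X,U)+I(V;J\mid X,U).
\end{aligned}
\tag{4}
$$

The first line is the chain rule applied to $I(X;V,J)\le I(X;U,V,J)$. The last line uses

$$h(V\mid U,J)=h(V-U\mid U,J)\le h(V-U)$$

and the identity $h(V\mid X,U,J)=h(V\mid X,U)-I(V;J\mid X,U)$.

The two entropies in the last line of (4) are Gaussian entropies. Indeed, the noises $U-X$ and $V-X$ are jointly Gaussian and independent of $X$, and in each coordinate they have variance $N$ and correlation $\cos\theta$. Hence $V-U$ is Gaussian with covariance $2N(1-\cos\theta)\,\mathrm{Id}$. Given $(X,U)$, the vector $V$ is Gaussian with covariance $N\sin^2\theta\,\mathrm{Id}$. Therefore

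$$
h(V-U)-h(V\mid X,U)=\frac n2\ln\frac{2(1-\cos\theta)}{\sin^2\theta}
=\frac n2\ln\Bigl(1+\tan^2\frac{\pi}{4k}\Bigr)\le\frac{n}{2k^2},
\tag{5}
$$

where $\tan\frac{\pi}{4k}\le\frac1k$ by convexity of $\tan$ on $[0,\pi/4]$.

The remaining term $I(V;J\mid X,U)$ is at most $H(J|X)=na$ for every $j$. In particular, all entropies in (4) are finite. For $j=1$ this term is zero by the hypothesis on $J$, which also gives $I(X;U_0,J)=I(X;U_0)$. Summing (4) over $j=1,\dots,k$ yields

$$I(X;U_k,J)-I(X;U_0)\le n\Bigl(\frac1{2k}+(k-1)a\Bigr).\tag{6}$$

If $a>0$, take $k=\lceil 1/\sqrt{2a}\,\rceil$. Each of the two terms in parentheses is then at most $\sqrt{a/2}$. If $a=0$, let $k\to\infty$. ∎

*Proof of the theorem.* Take a sequence of codes achieving $R$, and put $a_n=H(J|X)/n\in[0,R_0]$. Pass to a subsequence on which $a_n\to a$. Fano's inequality gives

$$nR\le I(X;Y,J)+o(n).$$

We bound $I(X;Y,J)$ in three ways. Each uses the usual maximum-entropy bound $I(X;X+W)\le n\,\mathsf C(P/\sigma^2)$, for $W\sim\mathcal N(0,\sigma^2\mathrm{Id})$ independent of $X$.

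*For (1).* The vector $S=(N_2Z+N_1Y)/(N_1+N_2)$ is $X$ plus Gaussian noise of variance $N_1N_2/(N_1+N_2)$ per coordinate. This noise is uncorrelated with $Y-Z=W_2-W_1$, so $Y-Z$ is independent of $(X,S)$. Since $(S,Y-Z)$ determines $(Y,J)$,

$$I(X;Y,J)\le I(X;S,Y-Z)=I(X;S)\le n\,\mathsf C(P/N_1+P/N_2).$$

*For (2).* Since $J$ and $Y$ are conditionally independent given $X$,

$$I(X;Y,J)=I(X;Y)+H(J|Y)-H(J|X)\le n\bigl(\mathsf C(P/N_2)+R_0-a_n\bigr).$$

*For (3).* Realize the noises as $W_1=G+E_1$ and $W_2=G'+E_2$, with $X,G,G',E_1,E_2$ independent. Here $G,G'\sim\mathcal N(0,N\,\mathrm{Id})$ and $E_i\sim\mathcal N(0,(N_i-N)\,\mathrm{Id})$, so $E_i=0$ when $N_i=N$.

Then $J=f(X+G+E_1)$ satisfies the hypothesis of the lemma. Also $Y=(X+G')+E_2$, with $E_2$ independent of $(X,G',J)$. Data processing and the lemma give

$$I(X;Y,J)\le I(X;X+G',J)\le n\bigl(\mathsf C(P/N)+\sqrt{2a_n}\bigr).$$

Divide the three bounds by $n$ and let $n\to\infty$ along the subsequence. ∎

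## 3. Remarks

The proof is complete, and nothing below is needed for it.

**Why it works.** One step of the argument is a crude cut-set estimate: a receiver holding $U$ is also handed $V$. If the two noises differ by a small angle $\theta$, this reveals at most $O(n\theta^2)+H(J|X)$ further nats about $X$. The first cost is quadratic in the angle, so over a quarter turn made in $k$ steps it totals only $O(n/k)$. The second cost is paid $k-1$ times. Balancing the two gives the square root.

**Better constants.** The exact value of (5) is $n\ln\sec\frac{\pi}{4k}$. Keeping it in (6) shows that the same $a$ satisfies

$$R\le \mathsf C(P/N)+(k-1)a+k\ln\sec\frac{\pi}{4k}\qquad\text{for every integer }k\ge1.\tag{7}$$

Suppose $N_1=N_2$. Adding $k-1$ times (2) to (7) and dividing by $k$ eliminates $a$:

$$R\le \mathsf C(P/N)+\Bigl(1-\frac1k\Bigr)R_0+\ln\sec\frac{\pi}{4k}.$$

Take $k=2$, let $R_0$ be half a bit, and let $P/N\to\infty$. The cut-set bound is then $\mathsf C(P/N)+R_0-o(1)$. In the limit, capacity lies below it by at least

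$$\tfrac14-\log_2\sec\tfrac\pi8>0.135\ \text{bits}.$$

The corresponding gap in [1, Proposition 3.1] is $0.0535$ bits.

**The refinement for unequal noises.** For $\rho=N_1/N_2\le1$, Wu and Özgür prove by a further geometric argument the additional constraint [1, Proposition 5.1]

$$g:=R-\mathsf C(P/N_1)\le\rho a+\sqrt{2\rho^2a+\rho(1-\rho)}.$$

This also follows from the theorem. We may assume $g>0$. By (1), $g\le\frac12\ln(1+\rho)\le\rho/2$. By (3), $g^2\le2a$. Hence

$$g^2=\rho^2g^2+(1-\rho^2)g^2\le2\rho^2a+\tfrac14\rho^2(1-\rho^2)\le2\rho^2a+\rho(1-\rho).$$

## References

[1] X. Wu and A. Özgür, "Cut-set bound is loose for Gaussian relay networks," *IEEE Trans. Inf. Theory* 64(2), 2018. Statement numbers refer to the preprint arXiv:1606.01374.

[2] T. M. Cover and A. El Gamal, "Capacity theorems for the relay channel," *IEEE Trans. Inf. Theory* 25(5), 1979.

[3] J. Liu and A. Özgür, "Capacity upper bounds for the relay channel via reverse hypercontractivity," *IEEE Trans. Inf. Theory* 66(9), 5448–5455, 2020. arXiv:1811.11303.

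[4] C. Borell, "Positivity improving operators and hypercontractivity," *Math. Z.* 180, 1982.

[5] X. Wu, L. P. Barnes and A. Özgür, "'The capacity of the relay channel': Solution to Cover's problem in the Gaussian case," *IEEE Trans. Inf. Theory* 65(1), 2019. arXiv:1701.02043.

[6] Y. Bai, X. Wu and A. Özgür, "Information constrained optimal transport: From Talagrand, to Marton, to Cover," arXiv:2008.10249.

[7] A. El Gamal, A. Gohari and C. Nair, "A strengthened cutset upper bound on the capacity of the relay channel and applications," arXiv:2101.11139.

[8] D. Gündüz, Yanxiao Liu and Yi Liu, "An improved upper bound on the capacity of the primitive diamond relay channel," arXiv:2610.12034, 2026.

[9] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006, Chapters 2, 8 and 9.

[10] G. Pisier, "Probabilistic methods in the geometry of Banach spaces," in *Probability and Analysis*, Lecture Notes in Math. 1206, Springer, 1986.

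[11] A. Gohari and C. Nair, "Outer bounds for multiuser settings: The auxiliary receiver approach," *IEEE Trans. Inf. Theory* 68(2), 2022.
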